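\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\inp}[2]{\langle{#1},\,{#2}\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Doubly contractive tuples and von Neumann's inequality]{Doubly contractive tuples and the failure of\\ von Neumann's inequality on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commuting $d$-tuple is doubly contractive if it is both a row contraction and a column contraction. We show that, for every fixed $d\geq 2$, von Neumann's inequality on the Euclidean ball fails for such tuples with every constant. The best constant in degree $n$ lies between multiples of $\sqrt{\log n}$ and $\log n$. The failure occurs among $\mathcal U(d)$-homogeneous multiplication tuples: it is impossible for invariant kernels, but takes place for kernels quasi-invariant with multiplier $\bar u\otimes I$. We then show that no finite family of smooth matrix inequalities can restore the inequality, on any bounded domain in $\C^d$ with $C^2$ boundary, or on any bounded symmetric domain other than a polydisc.
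\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb B_d$ be the Euclidean unit ball of $\C^d$, $d\geq2$, and let $\bT=(T_1,\ldots,T_d)$ be a commuting tuple of bounded operators on a complex Hilbert space. For a scalar or matrix valued function $F$ on a bounded domain $\Omega\subset\C^d$, put $\|F\|_\Omega=\sup_{z\in\Omega}\|F(z)\|$. Matrices of functions are evaluated at $\bT$ entry by entry. The tuple $\bT$ is \emph{polynomially bounded} on $\Omega$ if there is a constant $C$ such that
\begin{equation}\label{vN}
\|p(\bT)\|\leq C\|p\|_\Omega\qquad\text{for every polynomial } p.
\end{equation}
Von Neumann's inequality gives \eqref{vN} with $C=1$ for a contraction on the disc, and And\^o's theorem does the same for two commuting contractions on the bidisc, see \cite{Paulsen}. On the ball, contractivity can be read in two ways.

\begin{defn}
The tuple $\bT$ is a \emph{row contraction} if $\sum_iT_iT_i^*\leq I$, and a \emph{column contraction} if $\sum_iT_i^*T_i\leq I$. It is \emph{doubly contractive} if it is both.
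\end{defn}

By the work of Drury \cite{Drury} and Arveson \cite{Arveson}, a row contraction need not be polynomially bounded on $\mathbb B_d$. Taking adjoints gives the same conclusion for column contractions. These examples satisfy only one of the two conditions, whereas any tuple with a normal dilation on the sphere satisfies both. This leads to the question studied here: \emph{for fixed $d$, does \eqref{vN} hold on $\mathbb B_d$ for every doubly contractive tuple, with some constant $C$?} It is the counterpart, for the ball, of the question on commuting contractions discussed in \cite{Pisier,Paulsen,Hartz,HW}.

Examples going back to Varopoulos \cite{Var} show that $C$ cannot be independent of $d$, see the account in \cite{Dey}. Dey, Gupta and Kumar \cite{DGK} obtained $C=1$ for a class of doubly contractive weighted shifts, and asked if this is true of all such shifts. Kumar and Mal \cite{KM} have just answered this in the negative, in two and in three variables. For row contractive matrices of a fixed size, a finite constant was obtained by Hartz, Richter and Shalit \cite{HRS}. To our knowledge, the question for fixed $d$ and an unspecified constant has remained open. We show that the answer is no for every $d\geq2$.

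Our basic examples are pairs of matrices (Remark \ref{pair}). They also yield examples among the tuples $\bM=(M_{z_1},\ldots,M_{z_d})$ of multiplication operators on spaces of vector valued functions with the following symmetry.

\begin{defn}[cf. \cite{GKMP}]
Let $c$ be a unitary representation of the unitary group $\mathcal U(d)$ on a finite dimensional Hilbert space. A kernel $K$ on $\mathbb B_d$, with values in the operators on that space, is \emph{quasi-invariant with multiplier $c$} if
\[K(z,w)=c(u)K(u^{-1}z,u^{-1}w)c(u)^*,\qquad u\in\mathcal U(d).\]
It is \emph{invariant} if this holds with $c$ trivial.
\end{defn}

Quasi-invariance says that the maps $f\mapsto c(u)f\circ u^{-1}$ are unitary on the reproducing kernel Hilbert space $\mathcal H_K$. The tuple $\bM$ is then \emph{$\mathcal U(d)$-homogeneous}, that is, unitarily equivalent to each of its rotations. Ghara, Kumar, Misra and Pramanick \cite{GKMP} observed that, for $c(u)=\bar u$, the $\C^d$-valued homogeneous polynomials split into two irreducible pieces. The norm may be prescribed independently on these pieces, and operator inequalities for $\bM$ become comparisons between neighbouring degrees. For the homogeneous examples, we use this idea with the multiplier $\bar u\otimes I$, so that the two scalar sequences of \cite{GKMP} become two sequences of matrices. The row and column conditions can then be met using the basic examples, which are built from a Hankel matrix.

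Several other ingredients are borrowed. Coupling a shift to its adjoint by a Hankel operator is the Foguel--Hankel construction \cite[Chapter 10]{Paulsen}, and a nilpotent form of it close to ours is used in \cite[Section 2]{Hartz}. The change of norm in Lemma \ref{hankel} is a variant of Rota's \cite{Rota}. Bounded functions on the ball of the form $z_2g(z_1)$, with $g$ lacunary, are classical. The results are arranged as follows.

In Section 2, we check that invariant kernels give no counterexample. We then characterize the doubly contractive tuples with multiplier $\bar u\otimes I$ (Theorem \ref{criterion}).

In Section 3, we construct such tuples from pairs of matrices that we call admissible, and we produce the admissible pairs that are needed.

In Section 4, we answer the question. If $C_d(n)$ is the best constant in \eqref{vN} on $\mathbb B_d$ for doubly contractive tuples and polynomials of degree at most $n$, then
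\[\tfrac1{18}\sqrt{\log_2(n+1)}\leq C_d(n)\leq \mathrm{const}_d\,\log(n+1),\qquad n\geq 1.\]
These are Theorems \ref{main} and \ref{upper}. We also show that homogeneous polynomials obey \eqref{vN} with $C=2^{d-1}$, so they cannot detect the failure.

In Section 5, we ask whether further inequalities of the form $\|F(\bT)\|\leq1$ would help. Such conditions define the Schur--Agler type algebras of \cite{AT,BB,MP}. On many planar domains finitely many of them imply \eqref{vN}, see \cite{DEY}. Theorem \ref{notest} shows that in several variables no finite family of smooth matrix functions does so, if the domain has $C^2$ boundary or is a bounded symmetric domain other than a polydisc.

\section{Decomposition of a quasi-invariant norm}

Let $\mathcal P_\ell$ be the space of homogeneous polynomials of degree $\ell$ in $d$ variables. It carries the Fischer--Fock inner product, in which the monomials are orthogonal and $\|z^\alpha\|_{\mathcal F}^2=\alpha!$. The adjoint of multiplication by $z_i$ is $\partial_i$, and
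\begin{equation}\label{euler}
\sum_i\partial_iz_i=(\ell+d)I,\qquad \sum_iz_i\partial_i=\ell I\qquad\text{on }\mathcal P_\ell.
\end{equation}
If $\sigma$ is the normalized surface measure on the sphere, then
\begin{equation}\label{sphere}
\int|f|^2d\sigma=\frac{(d-1)!}{(\ell+d-1)!}\|f\|^2_{\mathcal F},\qquad f\in\mathcal P_\ell.
\end{equation}

Let $V$ be a finite dimensional Hilbert space and $G_\ell$ a positive invertible operator on $\mathcal P_\ell\otimes V$. Complete the $V$-valued polynomials $f=\sum f_\ell$ in the norm
\begin{equation}\label{norm}
\|f\|^2=\sum_\ell\inp{G_\ell f_\ell}{f_\ell}_{\mathcal F}.
\end{equation}
Then $M_{z_i}$ is unitarily equivalent to the shift with blocks $G_{\ell+1}^{1/2}z_iG_\ell^{-1/2}$. Hence $\bM$ is a column contraction, respectively a row contraction, if and only if for all $\ell\geq0$
\begin{equation}\label{colrow}
\sum_i\partial_iG_{\ell+1}z_i\leq G_\ell,\qquad\text{respectively}\qquad \sum_iz_iG_\ell^{-1}\partial_i\leq G_{\ell+1}^{-1}.
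\end{equation}

Invariant kernels correspond to operators $G_\ell$ that act only on $V$, see \cite[Section 4.3]{GKMP}. We dispose of them first by a standard slicing argument (compare \cite{CY,DGK}).

\begin{prop}\label{invariant}
Let $G_\ell=\frac{(d-1)!}{(\ell+d-1)!}\,I\otimes X_\ell$, with $X_\ell$ positive and invertible on $V$. If $\bM$ is a column contraction, then $\|p(\bM)\|\leq\|p\|_{\mathbb B_d}$ for every polynomial $p$.
\end{prop}
\begin{proof}
By \eqref{euler} and \eqref{colrow}, $X_{\ell+1}\leq X_\ell$. So multiplication by $\lambda$ is a contraction on the $V$-valued polynomials in one variable $\lambda$, normed by $\|\sum\xi_\ell\lambda^\ell\|_1^2=\sum\inp{X_\ell\xi_\ell}{\xi_\ell}$. Put $f_\zeta(\lambda)=f(\lambda\zeta)$. By \eqref{sphere}, $\|f\|^2=\int\|f_\zeta\|_1^2\,d\sigma(\zeta)$. Since $(pf)_\zeta=p_\zeta f_\zeta$, it remains to apply von Neumann's inequality for each $\zeta$.
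\end{proof}

We turn to the multiplier $\bar u$. For $f=(f^1,\ldots,f^d)\in\C^d\otimes\mathcal P_\ell$, put $Df=\sum_iz_if^i\in\mathcal P_{\ell+1}$. The adjoint of $D$ is the gradient $\nabla$, and $D\nabla=(\ell+1)I$ on $\mathcal P_{\ell+1}$. Therefore
\begin{equation}\label{proj}
\Pi_\ell=\frac{1}{\ell+1}\nabla D,\qquad \Sigma_\ell=I-\Pi_\ell
\end{equation}
are the orthogonal projections of $\C^d\otimes\mathcal P_\ell$ onto $\nabla\mathcal P_{\ell+1}$ and $\ker D$. Note that $\Sigma_0=0$. The ranges of these projections are the irreducible components of the action $f\mapsto\bar u\,f\circ u^{-1}$, see \cite[Sections 3.1 and 5.1]{GKMP}. They are inequivalent, since the weight of the vector $(z_1^\ell,0,\ldots,0)$ occurs only once in $\C^d\otimes\mathcal P_\ell$.

Now let $V=\C^d\otimes E$, where $E$ is finite dimensional. By Schur's lemma, the norms invariant under the action with multiplier $\bar u\otimes I_E$ are exactly the norms \eqref{norm} with
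\begin{equation}\label{G}
G_\ell=\frac{\ell+1}{(\ell+d)!}\,\Pi_\ell\otimes X_\ell+\frac{1}{(\ell+d-1)!}\,\Sigma_\ell\otimes Y_\ell,
\end{equation}
where $X_\ell$ and $Y_\ell$ are positive invertible operators on $E$. The numerical factors are there for convenience, and $Y_0$ plays no role.

\begin{lemma}\label{identities}
For $\ell\geq0$, we have
\begin{align*}
\sum_i\partial_i\Pi_{\ell+1}z_i&=\frac{(\ell+1)(\ell+d+1)}{\ell+2}\,\Pi_\ell,\\
\sum_i\partial_i\Sigma_{\ell+1}z_i&=\frac{d-1}{\ell+2}\,\Pi_\ell+(\ell+d)\Sigma_\ell,\\
\sum_iz_i\Pi_\ell\partial_i&=(\ell+1)\Pi_{\ell+1}+\frac1{\ell+1}\,\Sigma_{\ell+1},\\
\sum_iz_i\Sigma_\ell\partial_i&=\frac{\ell(\ell+2)}{\ell+1}\,\Sigma_{\ell+1}.
\end{align*}
\end{lemma}
\begin{proof}
All norms in this proof are Fischer--Fock norms. By \eqref{proj}, $\|Df\|^2=(\ell+1)\|\Pi_\ell f\|^2$ for $f$ of degree $\ell$. For such $f$,
\[\sum_i\|\Pi_{\ell+1}z_if\|^2=\frac1{\ell+2}\sum_i\|z_iDf\|^2=\frac{\ell+d+1}{\ell+2}\|Df\|^2,\]
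which is the first identity. For $f$ of degree $\ell+1$, we have $D\partial_if=\partial_iDf-f^i$. Hence
\[\sum_i\|\Pi_\ell\partial_if\|^2=\frac{\|\nabla Df-f\|^2}{\ell+1}=\frac{\|(\ell+1)\Pi_{\ell+1}f-\Sigma_{\ell+1}f\|^2}{\ell+1},\]
which is the third. The other two follow by subtraction from \eqref{euler}.
\end{proof}

\begin{theorem}\label{criterion}
The tuple $\bM$ defined by \eqref{norm} and \eqref{G} is doubly contractive if and only if
\begin{align}
X_{\ell+1}+\frac{d-1}{(\ell+1)(\ell+2)}Y_{\ell+1}&\leq X_\ell,&&\ell\geq0,\tag{a}\\
Y_{\ell+1}&\leq Y_\ell,&&\ell\geq1,\tag{b}\\
\frac{1}{(\ell+1)^2}X_\ell^{-1}+\frac{\ell(\ell+2)}{(\ell+1)(\ell+d)}Y_\ell^{-1}&\leq Y_{\ell+1}^{-1},&&\ell\geq0.\tag{c}
\end{align}
\end{theorem}
\begin{proof}
By Lemma \ref{identities}, $\sum_i\partial_iG_{\ell+1}z_i$ equals
\[\frac{1}{(\ell+d)!}\,\Pi_\ell\otimes\Big((\ell+1)X_{\ell+1}+\frac{d-1}{\ell+2}Y_{\ell+1}\Big)+\frac{1}{(\ell+d-1)!}\,\Sigma_\ell\otimes Y_{\ell+1}.\]
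So the column condition in \eqref{colrow} amounts to (a) and (b). Similarly, $\sum_iz_iG_\ell^{-1}\partial_i$ equals
\[(\ell+d)!\,\Big[\Pi_{\ell+1}\otimes X_\ell^{-1}+\Sigma_{\ell+1}\otimes\Big(\frac{X_\ell^{-1}}{(\ell+1)^2}+\frac{\ell(\ell+2)\,Y_\ell^{-1}}{(\ell+1)(\ell+d)}\Big)\Big].\]
So the row condition amounts to (c) together with $\frac{\ell+2}{\ell+d+1}X_\ell^{-1}\leq X_{\ell+1}^{-1}$. The latter is a consequence of (a).
\end{proof}

\begin{rem}\label{hardy}
The choice $X_\ell=\frac{\ell+d}{\ell+1}I$, $Y_\ell=I$ gives a multiple of the norm of the Hardy space $H^2(\mathbb B_d,\C^d\otimes E)$, by \eqref{sphere}. It satisfies (a) and (b) with equality, and the left side of (c) is $\frac{\ell+1}{\ell+d}I$. We refer to these as the \emph{Hardy values}.
\end{rem}

\section{A class of admissible pairs}

In large degrees the coefficients in (a) and (c) vary slowly. The following pairs give solutions generated by the powers of a single matrix.

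\begin{defn}
A pair $(A,B)$ of invertible operators on a finite dimensional Hilbert space $E$ is \emph{admissible} if
\[B=B^*,\qquad BA=A^*B,\qquad A^*A+B^2\leq I.\]
\end{defn}

Since $B$ is invertible, the last condition forces $\|A\|<1$.

\subsection{The kernel attached to an admissible pair}

\begin{theorem}\label{kernel}
Let $(A,B)$ be an admissible pair on $E$, let $g$ be a polynomial in one variable, and put $p(z)=z_2g(z_1)$. There is a kernel $K$, quasi-invariant with multiplier $\bar u\otimes I_E$, such that $\mathcal H_K$ is $H^2(\mathbb B_d,\C^d\otimes E)$ with an equivalent norm, $\bM$ is doubly contractive on $\mathcal H_K$, and
\[\|p(\bM)\|\geq\frac{1}{2\sqrt d}\|Bg(A)\|.\]
\end{theorem}
\begin{proof}
Write $g(\lambda)=\sum_{k=0}^{n-1}g_k\lambda^k$. Choose $m\geq2$ with $\big(\frac{m}{m+2n+d}\big)^{d+1}\geq\frac12$. Put $C_\ell=BA^\ell$. This operator is invertible, and $C_\ell=A^*C_{\ell-1}$. For $m\leq\ell\leq m+2n$, set
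\[X_\ell=A^{*\ell}A^\ell,\qquad Y_\ell=\frac{m^2}{d}\,C_{\ell-1}^*C_{\ell-1}.\]
Use $t$ times the Hardy values for $\ell<m$, and $t^{-1}$ times the Hardy values for $\ell>m+2n$, where $t>0$ is large. The resulting norm differs from a multiple of the Hardy norm in finitely many degrees only. So the completion is the Hardy space with an equivalent norm, and its kernel is quasi-invariant.

We verify the conditions of Theorem \ref{criterion}. Let $m\leq\ell<m+2n$. The left side of (a) is at most $A^{*\ell}(A^*A+B^2)A^\ell\leq X_\ell$. Condition (b) follows from $C_\ell=A^*C_{\ell-1}$ and $\|A\|\leq1$. For (c), put $R=C_\ell^{-1}$. Then $A^{-\ell}=RB$ and $C_{\ell-1}^{-1}=RA^*$, so
\[X_\ell^{-1}=RB^2R^*,\qquad Y_\ell^{-1}=\frac d{m^2}RA^*AR^*,\qquad Y_{\ell+1}^{-1}=\frac d{m^2}RR^*.\]
Since $(\ell+1)^{-2}\leq d/m^2$ and $\ell(\ell+2)\leq(\ell+1)(\ell+d)$, condition (c) follows from $A^*A+B^2\leq I$. For $\ell<m-1$ and $\ell>m+2n$, the conditions hold by Remark \ref{hardy}. For $\ell=m-1$ and $\ell=m+2n$, they hold once $t$ is large: in each inequality one side is a fixed positive invertible operator, and either the left side is $O(t^{-1})$ or the right side is at least a positive multiple of $tI$.

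For the lower bound, let $x\in E$ be a unit vector, let $e_1$ be the first standard basis vector of $\C^d$, and put
\[f=\sum_{\ell=m}^{m+2n}e_1z_1^\ell\otimes A^{-\ell}x.\]
The polynomial $e_1z_1^\ell$ is a gradient, so
\[\|f\|^2=\sum_{\ell=m}^{m+2n}\frac{(\ell+1)!}{(\ell+d)!}\leq(2n+1)m^{1-d}.\]
For $m+n\leq r\leq m+2n$, the part of $pf$ of degree $r$ is
\[e_1z_1^{r-1}z_2\otimes\sum_kg_kA^{k+1-r}x=e_1z_1^{r-1}z_2\otimes A^{1-r}g(A)x.\]
By \eqref{proj},
\[\|\Sigma_r(e_1z_1^{r-1}z_2)\|_{\mathcal F}^2=(r-1)!-\frac{r!}{r+1}=\frac{(r-1)!}{r+1}.\]
Keeping only the second term in \eqref{G}, we see that this part of $pf$ has squared norm at least
\[\frac{(r-1)!}{(r+1)(r+d-1)!}\cdot\frac{m^2}{d}\|Bg(A)x\|^2\geq\frac{m^2\,\|Bg(A)x\|^2}{d\,(m+2n+d)^{d+1}}\geq\frac{m^{1-d}}{2d}\|Bg(A)x\|^2.\]
There are $n+1$ such values of $r$. Hence $\|pf\|^2\geq\frac1{4d}\|Bg(A)x\|^2\|f\|^2$.
\end{proof}

\begin{rem}\label{pair}
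A doubly contractive pair of matrices can also be written down without the group. If $(A,B)$ is admissible, put
\begin{equation}\label{T12}
T_1=\begin{pmatrix}A&0\\0&A^*\end{pmatrix},\qquad T_2=\begin{pmatrix}0&0\\B&0\end{pmatrix}\qquad\text{on }E\oplus E.
\end{equation}
These commute because $BA=A^*B$. Moreover,
\[T_1^*T_1+T_2^*T_2=(A^*A+B^2)\oplus AA^*,\qquad T_1T_1^*+T_2T_2^*=AA^*\oplus(A^*A+B^2).\]
So $(T_1,T_2)$ is doubly contractive, $T_2^2=0$, and $\|T_2g(T_1)\|=\|Bg(A)\|$.
\end{rem}

\subsection{Examples}
We now make $\|Bg(A)\|$ as large as a fixed multiple of the Bergman norm of $g$.

\begin{lemma}\label{hankel}
Let $g(\lambda)=\sum_{k=0}^{n-1}g_k\lambda^k$ have real coefficients, with $g_{n-1}\neq0$, and put $\nu=\big(\sum_kg_k^2/(k+1)\big)^{1/2}$. There is an admissible pair $(A,B)$ on $\C^n$ with $\|Bg(A)\|\geq\nu/3$.
\end{lemma}
\begin{proof}
Let $v_0,\ldots,v_{n-1}$ be the standard basis of $\C^n$, and let $S$ be the truncated shift: $Sv_k=v_{k+1}$ for $k<n-1$, and $Sv_{n-1}=0$. Put $\psi_k=g_k/((k+1)\nu)$ for $k<n$, and $\psi_k=0$ for $k\geq n$. The Hankel matrix $\Gamma=(\psi_{k+l})_{k,l=0}^{n-1}$ is self-adjoint and satisfies $\Gamma S=S^*\Gamma$. It is invertible, because it vanishes below the antidiagonal and $\psi_{n-1}\neq0$. Define
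\[W=I+\sum_{k=0}^{n-1}S^{*k}\Gamma^2S^k,\qquad A_0=W^{1/2}SW^{-1/2},\qquad B_0=W^{-1/2}\Gamma W^{-1/2}.\]
Then $B_0$ is self-adjoint and invertible, and $B_0A_0=A_0^*B_0$. Since $W\geq I$ and $W-S^*WS=I-S^*S+\Gamma^2\geq\Gamma^2$, we have
\[A_0^*A_0+B_0^2=W^{-1/2}\big(S^*WS+\Gamma W^{-1}\Gamma\big)W^{-1/2}\leq I.\]
For $x=W^{1/2}v_0$,
\[\|x\|^2=1+\sum_k\|\Gamma v_k\|^2=1+\sum_k(k+1)\psi_k^2=2,\]
while
\[\inp{B_0g(A_0)x}{x}=\inp{\Gamma g(S)v_0}{v_0}=\sum_kg_k\psi_k=\nu.\]
Thus $\|B_0g(A_0)\|\geq\nu/2$.

It remains to make $A_0$ invertible. For $0<\eta<1$, put $A=(1-\eta)A_0+\eta I$ and $B=(1-\eta)B_0$. Then $A$ is invertible, as $A_0$ is nilpotent, and $BA=A^*B$. The column with entries $A,B$ is a convex combination of two contractions, so $(A,B)$ is admissible. For small $\eta$, we have $\|Bg(A)\|\geq\nu/3$.
\end{proof}

\begin{lemma}\label{lacunary}
For $N\geq1$, let $h_N(\lambda)=\sum_{j=0}^{N-1}2^{j/2}\lambda^{2^j-1}$. Then
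\[\sqrt{1-|\lambda|^2}\,|h_N(\lambda)|\leq6,\qquad|\lambda|<1,\]
and there is an admissible pair $(A,B)$ on $\C^{2^{N-1}}$ with $\|Bh_N(A)\|\geq\sqrt N/3$.
\end{lemma}
\begin{proof}
The second assertion is Lemma \ref{hankel}, since $\nu=\sqrt N$ here. For the first, let $r=|\lambda|$. If $j\geq1$, then
\[2^{j/2}r^{2^j-1}\leq2^{1-j/2}\sum_{k=2^{j-1}}^{2^j-1}r^k\leq2\sum_{k=2^{j-1}}^{2^j-1}\frac{r^k}{\sqrt{k+1}}.\]
The Taylor coefficients of $(1-r)^{-1/2}$ satisfy $4^{-k}\binom{2k}{k}\geq\frac{1}{2\sqrt{k+1}}$. Hence $|h_N(\lambda)|\leq4(1-r)^{-1/2}$, and $4\sqrt2<6$.
\end{proof}

\section{Doubly contractive tuples}

\subsection{Failure of von Neumann's inequality}

\begin{theorem}\label{main}
Let $d\geq2$, $N\geq1$ and $p_N(z)=z_2h_N(z_1)$, a polynomial of degree $2^{N-1}$.
\begin{enumerate}
\item There is a doubly contractive $d$-tuple $\bT$ of $2^N\times2^N$ matrices such that
\[\|p_N(\bT)\|\geq\frac{\sqrt N}{18}\,\|p_N\|_{\mathbb B_d}.\]
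In particular, $C_d(n)\geq\frac1{18}\sqrt{\log_2(n+1)}$ for all $n\geq1$.
\item There is a kernel $K$, quasi-invariant with multiplier $\bar u\otimes I_{2^{N-1}}$, such that the $\mathcal U(d)$-homogeneous tuple $\bM$ on $\mathcal H_K$ is doubly contractive and
\[\|p_N(\bM)\|\geq\frac{\sqrt N}{36\sqrt d}\,\|p_N\|_{\mathbb B_d}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
On $\mathbb B_d$ we have $|z_2|^2<1-|z_1|^2$, so $\|p_N\|_{\mathbb B_d}\leq6$ by Lemma \ref{lacunary}. Take the admissible pair of that lemma. Part (2) follows from Theorem \ref{kernel}. For part (1), let $\bT=(T_1,T_2,0,\ldots,0)$, with $T_1,T_2$ as in \eqref{T12}. Given $n$, the choice $N=\lfloor\log_2n\rfloor+1$ satisfies $2^{N-1}\leq n$ and $N\geq\log_2(n+1)$.
\end{proof}

\begin{cor}\label{single}
For each $d\geq2$, there is a doubly contractive $\mathcal U(d)$-homogeneous tuple that is not polynomially bounded on $\mathbb B_d$. In particular, it is not similar to any tuple having a normal dilation with spectrum in $\overline{\mathbb B}_d$.
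\end{cor}
\begin{proof}
Take the direct sum over $N$ of the tuples in Theorem \ref{main}(2). A tuple with such a dilation is polynomially bounded, and this property is preserved by similarity.
\end{proof}

\subsection{Upper estimates}
The next proof adapts to the sphere a factorization argument known on the circle, see \cite[Chapter 4]{Pisier} and \cite[Section 2]{Hartz}. We write $(s)_k=s(s+1)\cdots(s+k-1)$.

\begin{theorem}\label{upper}
Let $\bT$ be doubly contractive and let $F$ be a matrix polynomial of degree at most $n$. Then
\[\|F(\bT)\|\leq\Lambda_d(n)\|F\|_{\mathbb B_d},\qquad \Lambda_d(n)=\sum_{k=0}^n\frac{(d/2)_k^2}{k!\,(d)_k}\sim\frac{\Gamma(d)}{\Gamma(d/2)^2}\log n.\]
If $F$ is homogeneous, then $\|F(\bT)\|\leq2^{d-1}\|F\|_{\mathbb B_d}$.
\end{theorem}
\begin{proof}
Put $L(\zeta)=\sum_i\bar\zeta_iT_i$ and $w_k=k!/(d)_k$. By \eqref{sphere}, the integral $\int\zeta^\alpha L^k\,d\sigma$ equals $w_k\bT^\alpha$ if $|\alpha|=k$, and is $0$ otherwise. Also,
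\[\int L^{*k}L^k\,d\sigma=w_k\sum_{|\alpha|=k}\frac{k!}{\alpha!}\bT^{*\alpha}\bT^\alpha\leq w_kI,\]
by iterating the column condition. The row condition gives $\int L^kL^{*k}\,d\sigma\leq w_kI$ in the same way. Products of different powers integrate to zero. For continuous operator functions $R_1,R_2$ on the sphere, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big\|\int F\otimes R_1R_2\,d\sigma\Big\|\leq\|F\|_{\mathbb B_d}\Big\|\int R_1R_1^*\,d\sigma\Big\|^{1/2}\Big\|\int R_2^*R_2\,d\sigma\Big\|^{1/2}.
\end{equation}

Take $R_1=R_2=\sum_{k\leq n}\frac{(d/2)_k}{k!}L^k$. Since $(1-s)^{-d}=\sum_k w_k^{-1}s^k$, the coefficient of $L^k$ in $R_1R_2$ is $w_k^{-1}$ for $k\leq n$. So the integral on the left of \eqref{CS} is $F(\bT)$, and both integrals on the right are at most $\Lambda_d(n)I$. The asymptotic formula follows from $(s)_k/k!\sim k^{s-1}/\Gamma(s)$.

If $F$ is homogeneous of degree $n$, take $R_1=w_n^{-1}L^a$ and $R_2=L^b$, where $a=\lfloor n/2\rfloor$ and $b=n-a$. The resulting constant is
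\[\frac{\sqrt{w_aw_b}}{w_n}=\prod_{i=1}^{d-1}\frac{n+i}{\sqrt{(a+i)(b+i)}}\leq2^{d-1}.\qedhere\]
\end{proof}

\section{Finite families of test functions}

Double contractivity is the condition $\|F(\bT)\|\leq1$ for two particular matrix functions $F$, the row and the column of coordinates. We now show that any finite family of smooth matrix functions fails in the same way. The pair \eqref{T12} will be moved toward a boundary point by the usual non-isotropic scaling.

\subsection{Round points}
We use the ball
\[\mathcal B=\{(a,b)\in\C^2:|1-a|^2+|b|^2<1\},\]
which has centre $o=(1,0)$ and has the origin on its boundary.

\begin{defn}
A bounded domain $\Omega\subset\C^d$ has a \emph{round point} if there are complex affine maps $\iota:\C^2\to\C^d$ and $(\alpha,\beta):\C^d\to\C^2$, and a constant $\gamma>0$, such that $(\alpha,\beta)\circ\iota$ is the identity and
\[\iota(\mathcal B)\subset\Omega,\qquad|\beta|^2\leq\gamma\re\alpha\ \text{ on }\Omega.\]
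\end{defn}

\begin{lemma}\label{round}
Every bounded domain in $\C^d$, $d\geq2$, with $C^2$ boundary has a round point. So does every bounded symmetric domain in its Harish-Chandra realization, other than a polydisc.
\end{lemma}
\begin{proof}
In the first case, consider a point of $\overline\Omega$ farthest from the origin. After a rotation and a dilation, $\Omega\subset\mathbb B_d$ and $e_1\in\partial\Omega$. Since the boundary is $C^2$, the domain contains a ball with $e_1$ on its boundary. If its radius is $r$, its centre must be $(1-r)e_1$. Take
\[\iota(a,b)=(1-ra,rb,0,\ldots,0),\qquad \alpha=\frac{1-z_1}{r},\qquad\beta=\frac{z_2}r.\]
On $\Omega$ we have $|z_2|^2\leq1-|z_1|^2\leq2\re(1-z_1)$, so $\gamma=2/r$ will do.

In the second case, some irreducible factor has dimension at least two. A round point of a factor gives one of the product, so we may assume that $\Omega$ is irreducible. We use the following standard facts from \cite{Loos}. For a suitable inner product, the primitive tripotents form a compact smooth submanifold $\mathcal M$ of the unit sphere, and
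\[\Omega=\{z:|\inp ze|<1\text{ for all }e\in\mathcal M\}.\]
The tangent space to $\mathcal M$ at $e$ contains the Peirce $\frac12$-space of $e$. The latter is a complex subspace orthogonal to $e$, and it is nonzero when $d\geq2$.

Fix $e\in\mathcal M$ and a unit vector $v$ in this subspace. Put
\[\iota(a,b)=(1-a)e+bv,\qquad\alpha(z)=1-\inp ze,\qquad\beta(z)=\inp zv.\]
Then $\iota(\mathcal B)\subset\Omega$ by the Cauchy--Schwarz inequality. By tangency, the distance from $e+tv$ to $\mathcal M$ is at most a constant times $|t|^2$, for all $t\in\C$. Since $\Omega$ is bounded, there is $\kappa>0$ such that $\re\inp{z}{e+tv}\leq1+\kappa|t|^2$ for all $z\in\Omega$ and $t\in\C$. The choice $t=\beta(z)/(2\kappa)$ gives $|\beta|^2\leq4\kappa\re\alpha$.
\end{proof}

\subsection{No finite family is sufficient}
Let $\mathcal A^2(\Omega)$ be the space of holomorphic functions on $\Omega$ that extend to $C^2$ functions on a neighbourhood of $\overline\Omega$. A holomorphic function of commuting matrices is defined, as usual, by its Taylor expansions at the joint eigenvalues. A linear map $\Phi$ from a subspace of $\mathcal A^2(\mathcal B)$ to operators is \emph{completely contractive} if $\|(\Phi(\phi_{jk}))\|\leq\|(\phi_{jk})\|_{\mathcal B}$ for all matrices over that subspace. Two lemmas are needed.

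\begin{lemma}\label{taylor}
Let $P,R$ be commuting matrices such that $R^2=0$ and the spectrum of $P$ lies in the open right half-plane. For $\phi\in\mathcal A^2(\mathcal B)$, as $\ve\to0^+$,
\[\phi(\ve^2P,\ve R)=\phi(0)I+\ve\,\phi_b(0)R+\ve^2\phi_a(0)P+o(\ve^2),\]
where the subscripts denote partial derivatives.
\end{lemma}
\begin{proof}
By continuity, $\bar\partial\phi$ and its first derivatives vanish at the origin. So Taylor's formula gives, locally uniformly in $(a,b)$,
\[\phi(\ve^2a,\ve b)=\phi(0)+\ve\phi_b(0)b+\ve^2\big(\phi_a(0)a+\tfrac12\phi_{bb}(0)b^2\big)+o(\ve^2).\]
The point $(\ve^2a,\ve b)$ is in $\mathcal B$ exactly when $\ve^2|a|^2+|b|^2<2\re a$. Thus, for small $\ve$, the remainder is holomorphic on a fixed neighbourhood of the joint spectrum of $(P,R)$. By Cauchy's estimates, its derivatives at the joint eigenvalues are $o(\ve^2)$ as well.
\end{proof}

\begin{lemma}\label{interior}
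Let $\mathcal S\subset\mathcal A^2(\mathcal B)$ be a finite dimensional subspace containing the constants. There is $\rho>0$ with the following property. If $\mathcal E$ is a linear map from $\mathcal S$ to the operators on a Hilbert space, with $\mathcal E(1)=0$ and $\|\mathcal E\|\leq\rho$, then $\phi\mapsto\phi(o)I+\mathcal E(\phi)$ is completely contractive.
\end{lemma}
\begin{proof}
Let $\sigma$ denote the normalized surface measure on $\partial\mathcal B$. Choose a basis $\phi_1,\ldots,\phi_q$ of $\{\phi\in\mathcal S:\phi(o)=0\}$ that is orthonormal in $L^2(\sigma)$. For small $\rho$, the operator function
\[H=I+\sum_k\big(\bar\phi_k\,\mathcal E(\phi_k)+\phi_k\,\mathcal E(\phi_k)^*\big)\]
is positive on $\partial\mathcal B$. The mean value property gives $\int\phi_k\,d\sigma=\int\phi_k\phi_l\,d\sigma=0$. Hence $\int\phi H\,d\sigma=\phi(o)I+\mathcal E(\phi)$ for $\phi\in\mathcal S$. Integration against $H\,d\sigma$ is unital and completely positive, and therefore completely contractive.
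\end{proof}

\begin{theorem}\label{notest}
Let $\Omega\subset\C^d$ be a bounded domain with a round point, for instance any domain in Lemma \ref{round}. Let $\mathcal S$ be a finite dimensional subspace of $\mathcal A^2(\Omega)$, and let $N\geq1$. There is a commuting $d$-tuple $\bT$ of $2^N\times2^N$ matrices, with joint spectrum in $\Omega$, having the following properties.
\begin{enumerate}
\item For every matrix $F$, of any size, with entries in $\mathcal S$, we have $\|F(\bT)\|\leq\|F\|_\Omega$. If $\|F(z)\|<1$ for all $z\in\Omega$, then $\|F(\bT)\|<1$.
\item There is a nonzero polynomial $p$ with $\|p(\bT)\|\geq\dfrac{\sqrt N}{60\sqrt\gamma}\,\|p\|_\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T_1,T_2$ be the matrices \eqref{T12} built from the admissible pair of Lemma \ref{lacunary}. Put
\[\mathsf a=(I-T_1)(I+T_1)^{-1},\qquad\mathsf b=T_2(I+T_1)^{-1}.\]
These commute, and $\mathsf b^2=0$. We have
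\begin{align*}
\re\mathsf a&=(I+T_1^*)^{-1}(I-T_1^*T_1)(I+T_1)^{-1}\\
&=(I+T_1)^{-1}(I-T_1T_1^*)(I+T_1^*)^{-1}.
\end{align*}
By double contractivity, $\re\mathsf a\geq\mathsf b^*\mathsf b$ and $\re\mathsf a\geq\mathsf b\mathsf b^*$. So $Q=\mathsf b^*\mathsf b+\mathsf b\mathsf b^*$ satisfies $Q\leq2\re\mathsf a$.

The only nonzero block of $\mathsf b$ is the invertible matrix $B(I+A)^{-1}$. By the singular value decomposition, $(Q,\mathsf b)$ is unitarily equivalent to a direct sum of pairs $(s^2I_2,sJ)$, where $s>0$ and $J$ is the nilpotent $2\times2$ Jordan block. In particular, $Q$ commutes with $\mathsf b$, and both $Q$ and $\re\mathsf a$ are positive definite. Choose $\tau>0$ smaller than the least eigenvalue of $\re\mathsf a$, and put
\[\mathsf a'=3\mathsf a-Q-\tau I.\]
Then $\re\mathsf a'\geq\re\mathsf a-\tau I$ is positive definite. We show that
\[\bT=\iota(\ve^2\mathsf a,\ve\mathsf b/3)\]
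has the required properties when $\ve$ is small. For such $\ve$, its joint spectrum lies in $\iota(\mathcal B)\subset\Omega$.

\emph{Proof of} (1). Let $\mathcal S'$ be spanned by the constants and the functions $f\circ\iota$, $f\in\mathcal S$. For $\phi\in\mathcal S'$, define $\mathcal E_\ve(\phi)$ by
\begin{equation}\label{three}
\phi(\ve^2\mathsf a,\ve\mathsf b/3)=\tfrac13\phi(\ve^2Q,\ve\mathsf b)+\tfrac13\phi(\ve^2\mathsf a',0)+\tfrac13\phi(\ve^2\tau,0)I+\mathcal E_\ve(\phi).
\end{equation}
Then $\mathcal E_\ve(1)=0$. Apply Lemma \ref{taylor} to the four pairs in \eqref{three}. Since $Q+\mathsf a'+\tau I=3\mathsf a$, the main terms cancel. As $\mathcal S'$ is finite dimensional, $\|\mathcal E_\ve\|=o(\ve^2)$.

We examine the first three terms on the right of \eqref{three}, using von Neumann's inequality for matrix valued functions of one contraction. If $\ve s<1$, the map $\lambda\mapsto(\ve^2s^2,\ve s\lambda)$ sends the closed unit disc into $\mathcal B$. Since $J$ is a contraction, $\phi\mapsto\phi(\ve^2Q,\ve\mathsf b)$ is completely contractive for small $\ve$.

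Next, put $\tilde\phi(\lambda)=\phi(1-\lambda,0)$, a function in the disc algebra. Since $\re\mathsf a'$ is positive definite, $I-\ve^2\mathsf a'$ is a strict contraction for small $\ve$. So $\phi\mapsto\phi(\ve^2\mathsf a',0)=\tilde\phi(I-\ve^2\mathsf a')$ is completely contractive.

Finally, the Poisson kernel of the disc at the point $1-\ve^2\tau$ is bounded below by $\delta=\ve^2\tau/2$. Hence there is a probability measure $\mu$ on the circle, independent of $\phi$, with
\[\phi(\ve^2\tau,0)=(1-\delta)\int\tilde\phi\,d\mu+\delta\,\phi(o).\]
Therefore the last two terms of \eqref{three} add up to
\[\frac{1-\delta}{3}\Big(\int\tilde\phi\,d\mu\Big)I+\frac\delta6\Big(\phi(o)I+\frac6\delta\mathcal E_\ve(\phi)\Big)+\frac\delta6\,\phi(o)I.\]
Since $\|\mathcal E_\ve\|/\delta\to0$, Lemma \ref{interior} applies to the middle expression for small $\ve$. We have now written $\phi\mapsto\phi(\ve^2\mathsf a,\ve\mathsf b/3)$ as a convex combination of five completely contractive maps, the last being evaluation at $o$. Consequently,
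\[\|F(\bT)\|\leq\Big(1-\frac\delta6\Big)\|F\|_\Omega+\frac\delta6\,\|F(\iota(o))\|\]
for every matrix $F$ over $\mathcal S$. This proves (1).

\emph{Proof of} (2). Fix $\ve$ as above. The rational function
\[k(a)=\frac{2}{1+a}\,h_N\Big(\frac{1-a}{1+a}\Big)\]
has its only pole at $-1$. If $\lambda=(1-a)/(1+a)$, then $1-|\lambda|^2=4\re a/|1+a|^2$. So Lemma \ref{lacunary} gives $\sqrt{\re a}\,|k(a)|\leq6$ for $\re a\geq0$. Put
\[q=\ve^{-1}\beta\,k(\ve^{-2}\alpha).\]
Since $|\beta|^2\leq\gamma\re\alpha$ on $\Omega$, we have $\|q\|_\Omega\leq6\sqrt\gamma$. On the other hand, $2(I+\mathsf a)^{-1}=I+T_1$, and so
\[q(\bT)=\tfrac13\mathsf b\,k(\mathsf a)=\tfrac13T_2h_N(T_1),\qquad\|q(\bT)\|\geq\sqrt N/9.\]
The compact set $\alpha(\overline\Omega)$ lies in the interior of a closed disc contained in $\{\re a>-\ve^2\}$. On this disc, $k(\ve^{-2}a)$ is a uniform limit of polynomials. Hence there are polynomials $p_j$ with $\|p_j-q\|_\Omega\to0$ and $p_j(\bT)\to q(\bT)$. Since $9\cdot6<60$, one of them satisfies (2).
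\end{proof}

\begin{cor}
Let $\Omega$ be a bounded domain with a round point.
\begin{enumerate}
\item For every $m\geq1$, there is a commuting tuple $\bT$ that satisfies $\|F(\bT)\|\leq\|F\|_\Omega$ for all matrix polynomials $F$ of degree at most $m$, but is not polynomially bounded on $\Omega$.
\item Let $F_1,\ldots,F_r$ be matrices over $\mathcal A^2(\Omega)$ with $\|F_j(z)\|<1$ on $\Omega$. There is a uniform limit $f$ of polynomials on $\overline\Omega$ such that $\sup\|f(\bT)\|=\infty$, the supremum being over commuting tuples of matrices with joint spectrum in $\Omega$ and $\|F_j(\bT)\|<1$ for all $j$. Thus the Schur--Agler algebra defined by $F_1,\ldots,F_r$ is a proper subalgebra of $H^\infty(\Omega)$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), let $\mathcal S$ be the polynomials of degree at most $m$, and take the direct sum over $N$ of the tuples in Theorem \ref{notest}. For (2), let $\mathcal S$ be spanned by the entries of the $F_j$, and let $\bT^{(N)}$ be the corresponding tuples. The maps $f\mapsto f(\bT^{(N)})$ are bounded on the uniform closure of the polynomials, and their norms tend to infinity. The uniform boundedness principle provides $f$.
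\end{proof}

Three questions are left open. (a) What is the exact order of growth of $C_d(n)$? Our bounds are $\sqrt{\log n}$ and $\log n$. (b) Does \eqref{vN} hold, with a constant depending only on $d$, for the scalar doubly contractive weighted shifts of \cite{DGK,KM}? Our examples use matrix weights. (c) Does Theorem \ref{notest} remain true on the ball for finite dimensional subspaces of $H^\infty(\mathbb B_d)$, with no smoothness at the boundary?

\end{document}
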